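\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Fourier Decay for Critical Chaos]{A Short Proof of Logarithmic Fourier Decay for Critical Gaussian Multiplicative Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arguin and Hamdan \cite{AH} proved that the Fourier coefficients $c_n$ of critical Gaussian multiplicative chaos on the unit interval satisfy $(\log n)^{\alpha}c_n\to0$ in probability for all $\alpha<1/4$. We give an elementary proof, based on one stopping time and one telescoping sum, which also recovers the tightness of $(\log n)^{1/2}c_n$.
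\end{abstract}

\maketitle

\section{Introduction}

Gaussian multiplicative chaos (GMC), introduced by Kahane \cite{Kahane}, is the random measure obtained by exponentiating a logarithmically correlated Gaussian field $X$. Such a field has no pointwise values, so one starts from continuous approximations $X_t$ of variance $t$ and lets $t\to\infty$ in
\[
 e^{\gamma X_t(\theta)-\frac{\gamma^2}{2}t}\dd\theta .
\]
In dimension one, the limit is non-zero exactly when $\gamma<\sqrt2$. At $\gamma=\sqrt2$, Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV1,DRSV2} obtained a non-zero limit by inserting either the factor $\sqrt2t-X_t(\theta)$ (the \textit{derivative martingale}) or the factor $\sqrt t$ (the \textit{Seneta--Heyde normalization}). This limit is \textit{critical} GMC; see \cite{Powell} for a survey.

\subsection{Harmonic analysis of chaos measures}
Garban and Vargas \cite{GV} showed that the Fourier coefficients of subcritical GMC on the circle tend to zero almost surely, and asked what happens at criticality. The subcritical decay is polynomial. Its exponent was found by Lin, Qiu and Tan \cite{LQT}, and a simpler derivation was later given by Orsoni and Verreault \cite{OV}. Critical GMC lives on a set of Hausdorff dimension zero, which rules out polynomial decay.

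The first result at criticality is that of Arguin and Hamdan \cite{AH}, who obtained decay in probability at the rate $(\log n)^{-\alpha}$ for every $\alpha<1/4$. They estimate an oscillatory two-point integral on a good event, using a barrier theorem of Lacoin \cite{Lacoin}, Girsanov's theorem and ballot estimates.

Three further works appeared in 2026. Cai, Chen, Fang and Guo \cite{CCFG1} proved almost sure decay on the circle, without a rate. Wong \cite{Wong} proved, for $\star$--scale invariant fields with a smooth non-negative seed, that the coefficients multiplied by $(\log n)^{1/2}$ are tight, and that they decay almost surely with any smaller exponent. He reduces the problem to moments of power variations of the chaos, which he controls through Poisson approximation and the tail of the critical mass. Finally, Cai, Chen, Fang and Guo \cite{CCFG2} found a non-degenerate limit law on the circle in this normalization, so the exponent $1/2$ is optimal there.

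\subsection{Main result}
We work in the setting of \cite{AH}. Let $(X_t)_{t\ge0}$ be the cutoff approximations of a $\star$--scale invariant field on $[0,1]$ with a $C^2$ seed (see Section \ref{sec:prelim}), and put
\begin{equation}\label{eq:mu}
 \mu:=\lim_{t\to\infty}\mu_t,\qquad
 \mu_t(\mathrm d\theta):=\sqrt t\,e^{\sqrt2X_t(\theta)-t}\dd\theta,\qquad
 c_n:=\int_0^1e^{in\theta}\mu(\mathrm d\theta),
\end{equation}
where the limit is weak and in probability.

\begin{theorem}\label{thm:main}
The sequence $\big((\log n)^{1/2}c_n\big)_{n\ge1}$ is tight. In particular, $(\log n)^{\alpha}c_n\to0$ in probability for every $\alpha<1/2$.
\end{theorem}

\noindent This contains \cite[Theorem 1.1]{AH}. For smooth non-negative seeds the tightness is due to Wong, and our contribution is the proof. It uses Gaussian moments and the orthogonality of martingale increments in discrete time. It needs no prior bound on the maximum of the field, no ballot estimate, no stochastic calculus and no tail or moment estimate for $\mu$. The only result quoted is the construction of $\mu$.

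\subsection{Proof elements}
Let $w_j=e^{\sqrt2X_j-j}$ and $W_j=\int_0^1w_j\dd\theta$. One should think of $e^{-j}w_j(\theta)$ as the mass at time $j$ of an interval of length $e^{-j}$ around $\theta$.

Take $r$ to be a small multiple of $\log n$. At time $r$, the $n$-th coefficient of the derivative martingale is negligible, by an integration by parts. From then on we ignore the oscillation, and run the martingale until one of the masses $e^{-j}w_j(\theta)$ exceeds a level $\lambda$. Two quantities must be bounded: the probability of ever stopping, and the variance of the stopped martingale divided by $\lambda^2$. \textit{The same one-point sum controls both.} That sum is bounded by telescoping an explicit function, and its integral over $\theta$ is $O(W_r/\lambda)$. The martingale therefore moves by at most about $W_r$ after time $r$, and $W_r$ has order $r^{-1/2}$ by the definition \eqref{eq:mu}.

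The closest earlier argument is in \cite{CCFG1,CCFG2}. Cutting at a time of order $\log n$ goes back to \cite{AH}. Integrating the coarse density by parts, using the independence of the field and its derivative at a point, is done in \cite{CCFG1}. In \cite[Section 3]{CCFG2}, finite-range dependence reduces the bracket of a truncated derivative martingale to a one-point expectation. These two steps already yield the exponent $1/4$, and form the shortest earlier route to it that we know of. That route relies on a separate bound for $\sup_{t,\theta}(X_t(\theta)-\sqrt2t)$, on It\^o's formula, on a change of measure, and on the transition density of killed Brownian motion. Here Lemma \ref{lem:sum} takes the place of all four, and gives the exponent $1/2$ directly.

Switching on a barrier at time $r$, at a level matched to $W_r$, is an idea from the work of Maillard and Pain \cite{MP} on branching Brownian motion. The stopping argument follows the classical pattern for weak-type martingale inequalities \cite{Gundy}, and the telescoping is an instance of the Foster--Lyapunov method.

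\subsection{Organisation and notation}
Section \ref{sec:prelim} collects what we need about the field. Section \ref{sec:main} deduces Theorem \ref{thm:main} from a weak-type inequality, which is proved in Sections \ref{sec:prop} and \ref{sec:sum}.

From now on, the times $j,l,q,r,t$ are non-negative integers. We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$ depending only on the seed. An integral without limits is over $\theta\in[0,1]$ with respect to Lebesgue measure, and the argument $\theta$ is often omitted.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{The field and its chaos}
The \textit{seed} is an even, positive definite function $k\in C^2(\mathbb R)$ with $k(0)=1$ and support in $[-1,1]$. The fields $X_t$ are centered and jointly Gaussian, with
\[
 \E[X_l(\theta)X_j(\theta')]=K_{l\land j}(\theta'-\theta),\qquad
 K_j(\Delta):=\int_1^{e^j}\frac{k(u\Delta)}{u}\dd u .
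\]
Let $\F_j$ be generated by $X_0=0,X_1,\dots,X_j$, and write $\E_j$ and $\PP_j$ for conditioning on $\F_j$. The covariance formula has three consequences.
\begin{enumerate}
\item The field $X_j-X_{j-1}$ is independent of $\F_{j-1}$, and is a standard Gaussian at each point.
\item Its values at $\theta$ and $\theta'$ are independent if $|\theta-\theta'|\ge e^{1-j}$.
\item Since $K_j\in C^2$, the field $X_j$ is continuously differentiable in mean square. We use the absolutely continuous version $X_j(\theta)=X_j(0)+\int_0^\theta X_j'$.
\end{enumerate}
Recall that $w_j=e^{\sqrt2X_j-j}$ and $W_j=\int w_j$. By (1), both $w_j(\theta)$ and $(\sqrt2j-X_j(\theta))w_j(\theta)$ are square-integrable martingales.

The construction of critical GMC \cite{DRSV1}, \cite[Theorem 5]{DRSV2} states that for continuous $f:[0,1]\to\mathbb C$, as $t\to\infty$,
\begin{equation}\label{eq:construction}
 \sqrt t\int fw_t\overset{\PP}{\longrightarrow}\mu(f),\qquad
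 \int f\cdot(\sqrt2t-X_t)w_t\overset{\PP}{\longrightarrow}\sqrt{\pi/2}\,\mu(f),
\end{equation}
where $\mu(f)$ is the integral of $f$ against $\mu$. The first limit is the definition \eqref{eq:mu}. The second is only a convenience. As hypotheses on $k$ vary in the literature, Appendix \ref{app} shows how to do without it.

\subsection{A derivative estimate}
We measure the slope of the field by
\[
 g_j:=1+e^{-j}|X_j'|,\qquad\text{and set}\qquad V_j:=\int g_jw_j\ \ge W_j .
\]

\begin{lemma}\label{lem:slope}
Let $r\le j$ and $\theta\in[0,1]$, and let $H\ge0$ be a measurable function of $X_0(\theta),\dots,X_j(\theta)$. Then
\[
 \E_r[g_j(\theta)H]\ll\big(1+e^{r-j}g_r(\theta)\big)\,\E_r[H].
\]
In particular, $\E_r[g_j(\theta)H]\ll g_r(\theta)\E_r[H]$ and $\E[g_j(\theta)H]\ll\E[H]$.
\end{lemma}

\begin{proof}
The Gaussian variable $\xi=X_j'(\theta)-X_r'(\theta)$ has variance $K_r''(0)-K_j''(0)\ll e^{2j}$. It is uncorrelated with the fields $X_0,\dots,X_r$ by (1). It is also uncorrelated with every $X_l(\theta)$, because each $K_l$ is even and so $K_l'(0)=0$. Hence $\xi$ is independent of the $\sigma$--algebra generated by $\F_r$ and $H$. Now use $g_j\le1+e^{r-j}g_r+e^{-j}|\xi|$.
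\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Fix $\lambda>0$ and a continuous function $f:[0,1]\to\mathbb C$ with $|f|\le1$. Define
\[
 Z_j:=\frac{e^{-j}w_j}{\lambda},\qquad
 \rho_j:=w_j\log\frac1{Z_j},\qquad
 D_j:=\int f\rho_j .
\]
Since $\log(1/Z_j)=\sqrt2(\sqrt2j-X_j)+\log\lambda$, the sequences $\rho_j(\theta)$ and $D_j$ are square-integrable martingales, and $D_t\to\sqrt\pi\,\mu(f)$ in probability by \eqref{eq:construction}.

\begin{proposition}\label{prop:weak}
Uniformly in $\lambda$, $f$ and $r\le t$,
\[
 \PP_r\big(|D_t-D_r|>\lambda\big)\ll V_r/\lambda .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:weak}]
Integrate the proposition over the event $\{V_r\le v\}$ and let $t\to\infty$. This gives, for every $v>0$,
\begin{equation}\label{eq:limit}
 \PP\big(|\sqrt\pi\,\mu(f)-D_r|>\lambda\big)\le\PP(V_r>v)+O(v/\lambda).
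\end{equation}
Fix $L\ge1$. For large $n$, we choose
\[
 f(\theta)=e^{in\theta},\qquad q=\lfloor\tfrac18\log n\rfloor,\qquad r=2q,\qquad
 v=L/\sqrt q,\qquad\lambda=L^2/\sqrt q .
\]

We first check that $D_r$ is negligible. As $\E[w_r^2]=e^{2r}$, the Cauchy--Schwarz inequality gives $\E|\rho_r|\ll e^r(r+|\log\lambda|)$. As $\rho_r'=\sqrt2X_r'(\rho_r-w_r)$, Lemma \ref{lem:slope} then gives $\E|\rho_r'|\ll e^{2r}(r+|\log\lambda|)$. Integrating by parts and using $e^{2r}\le\sqrt n$,
\[
 \E|D_r|\le\frac1n\,\E\Big[|\rho_r(0)|+|\rho_r(1)|+\int|\rho_r'|\Big]
 \ll\frac{r+|\log\lambda|}{\sqrt n}.
\]
Hence $\PP(|D_r|>\lambda)\to0$ as $n\to\infty$.

Next, Lemma \ref{lem:slope} shows that
\[
 \E_q[\sqrt q\,V_{2q}]\ll\sqrt q\,W_q+\sqrt q\,e^{-q}V_q,\qquad\E[V_q]\ll1 .
\]
Here $\sqrt q\,W_q=\mu_q([0,1])$ converges in probability, so $(\sqrt q\,V_{2q})_{q\ge1}$ is tight by the conditional Markov inequality. By \eqref{eq:limit},
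\[
 \limsup_{n\to\infty}\PP\big(\sqrt{\pi q}\,|c_n|>2L^2\big)
 \le\sup_{q\ge1}\PP\big(\sqrt q\,V_{2q}>L\big)+O(1/L).
\]
The right-hand side tends to zero as $L\to\infty$, which proves the theorem.
\end{proof}

\section{Proof of Proposition \ref{prop:weak}}\label{sec:prop}

\subsection{Initial reductions}
Consider the stopping time
\[
 T:=\inf\Big\{j\ge r:\ \max_{\theta\in[0,1]}Z_j(\theta)>1\Big\}.
\]
By Chebyshev's inequality,
\begin{equation}\label{eq:split}
 \PP_r\big(|D_t-D_r|>\lambda\big)\le\PP_r(T<\infty)+\lambda^{-2}\,\E_r|D_{t\land T}-D_r|^2 .
\end{equation}
Let $\chi_j(\theta)$ be the indicator that $Z_r(\theta),\dots,Z_j(\theta)$ are all at most $1$. Then
\begin{equation}\label{eq:local}
 \one\{T\ge j\}\le\chi_{j-1}(\theta)\qquad\text{for all $j>r$ and all $\theta$.}
\end{equation}
We will bound both terms of \eqref{eq:split} using the one-point quantities
\[
 a_j(\theta):=e^j\,\E_r\big[\chi_{j-1}(\theta)\,Z_j(\theta)^2\big(1+\log^2Z_j(\theta)\big)\big],\qquad j>r,
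\]
and the following estimate, which is proved in Section \ref{sec:sum}.

\begin{lemma}\label{lem:sum}
For every $\theta\in[0,1]$, we have $\sum_{j>r}a_j(\theta)\ll w_r(\theta)/\lambda$.
\end{lemma}

\subsection{The probability of stopping}
An absolutely continuous function $\phi\ge0$ on $[0,1]$ satisfies $\max\phi\le\int(\phi+|\phi'|)$. Since $(Z_j^p)'=p\sqrt2X_j'Z_j^p$, it follows that
\[
 \max_\theta Z_j^p\le3e^j\int g_jZ_j^p\qquad(p=1,2).
\]
With $p=1$, this gives $\one\{T=r\}\le\max_\theta Z_r\le3V_r/\lambda$. With $p=2$ and \eqref{eq:local}, it gives for $j>r$
\[
 \one\{T=j\}\le\one\{T\ge j\}\max_\theta Z_j^2\le3e^j\int g_j\,\chi_{j-1}Z_j^2 .
\]
Thus $\PP_r(T=j)\ll\int g_ra_j$ by Lemma \ref{lem:slope}. Summing over $j$ with Lemma \ref{lem:sum},
\begin{equation}\label{eq:stop}
 \PP_r(T<\infty)\ll V_r/\lambda .
\end{equation}

\subsection{The variance of the stopped martingale}\label{sec:variance}
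Let $\delta_j=\rho_j-\rho_{j-1}$. Given $\F_{j-1}$, the variable $\delta_j(\theta)$ is a centered function of $(X_j-X_{j-1})(\theta)$, with variance at most $\E_{j-1}[\rho_j(\theta)^2]$. By (2), $\E_{j-1}[\delta_j(\theta)\delta_j(\theta')]$ vanishes when $|\theta-\theta'|\ge e^{1-j}$. For the other pairs we use $2|xy|\le x^2+y^2$, and obtain
\[
 \E_{j-1}|D_j-D_{j-1}|^2\le2e^{1-j}\int\E_{j-1}[\rho_j^2]
 =2\lambda^2e^{j+1}\int\E_{j-1}\big[Z_j^2\log^2Z_j\big].
\]
The event $\{T\ge j\}$ belongs to $\F_{j-1}$. By orthogonality of martingale increments, \eqref{eq:local} and Lemma \ref{lem:sum},
\[
 \E_r|D_{t\land T}-D_r|^2=\sum_{j=r+1}^t\E_r\big[\one\{T\ge j\}\,|D_j-D_{j-1}|^2\big]
 \ll\lambda^2\sum_{j=r+1}^t\int a_j\ll\lambda W_r .
\]
Since $W_r\le V_r$, inserting this and \eqref{eq:stop} into \eqref{eq:split} proves the proposition. \qed

\section{Upper bound for $\sum_ja_j(\theta)$}\label{sec:sum}

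It remains to prove Lemma \ref{lem:sum}. Fix $\theta$. By (1), $Z_{j+1}=Z_je^{\sqrt2N-2}$ for a standard Gaussian $N$ independent of $\F_j$. Therefore
\begin{equation}\label{eq:moments}
 e\,\E_j[Z_{j+1}^p]=e^{(p-1)^2}Z_j^p\qquad(p\in\mathbb R).
\end{equation}
For all $z>0$ we have $z^2(1+\log^2z)\ll z^{3/2}+z^3$. Apply \eqref{eq:moments} with $p=3/2$ and $p=3$, and note that $Z_j^3\le Z_j^{3/2}$ when $\chi_j=1$. This yields
\begin{equation}\label{eq:a}
 a_{j+1}\ll e^j\,\E_r\big[\chi_jZ_j^{3/2}\big]\qquad(j\ge r).
\end{equation}

Now consider the non-negative function
\[
 \Phi(z):=z\Big(1-\frac{\sqrt z}{8}\Big)^2=z-\frac{z^{3/2}}{4}+\frac{z^2}{64}.
\]
When $Z_j\le1$, \eqref{eq:moments} and the inequalities $e^{1/4}-1\ge1/4$ and $e-1\le2$ give
\[
 \Phi(Z_j)-e\,\E_j[\Phi(Z_{j+1})]=\frac{e^{1/4}-1}{4}Z_j^{3/2}-\frac{e-1}{64}Z_j^2\ge\frac{Z_j^{3/2}}{32}.
\]
Multiply by $e^j\chi_j$, take $\E_r$, and use $\chi_{j+1}\le\chi_j$ and $\Phi\ge0$. Writing $u_j:=e^j\,\E_r[\chi_j\Phi(Z_j)]\ge0$, we find
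\[
 e^j\,\E_r\big[\chi_jZ_j^{3/2}\big]\le32\,(u_j-u_{j+1}).
\]
The right-hand side telescopes. By \eqref{eq:a}, and because $\Phi(z)\le z$ for $z\le1$,
\[
 \sum_{j>r}a_j\ll u_r\le e^rZ_r=w_r/\lambda .
\]
This proves Lemma \ref{lem:sum} and completes the proof of Theorem \ref{thm:main}. \qed

\appendix

\section{Working from the definition of $\mu$ alone}\label{app}

The second limit in \eqref{eq:construction} was used only to reach \eqref{eq:limit}. Here we derive \eqref{eq:limit} from \eqref{eq:mu} instead.

Fix $t>r$. Replace $\rho_j$ by the martingale $\tilde\rho_j:=\E_j[\sqrt{\pi t}\,w_t\operatorname{sgn}(1-Z_t)]$, $j\le t$, where $\operatorname{sgn}0=1$, and put $\tilde D_j=\int f\tilde\rho_j$. (A killed version of this martingale appears in \cite[Section 3]{CCFG2}.) On $\{T=\infty\}$ we have $\tilde D_t=\sqrt\pi\,\mu_t(f)$. For $j<t$, completing the square in the Gaussian integral gives
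\[
 \tilde\rho_j=\sqrt{\frac{t}{t-j}}\;w_j\int_0^{\log(1/Z_j)}e^{-x^2/(4(t-j))}\dd x .
\]
Hence $\tilde D_r\to D_r$ almost surely as $t\to\infty$. Moreover, for all $j\le t$, the variable $\tilde\rho_j(\theta)$ is a function of $X_j(\theta)$, and $\tilde\rho_j^2\ll\frac{t}{t-j+1}w_j^2(1+\log^2Z_j)$.

Let $A_j=\E[\one\{V_r\le v\}\int a_j]$, so that $\sum_{j>r}A_j\ll v/\lambda$ by Lemma \ref{lem:sum}. Applying \eqref{eq:split} and the computation of Section \ref{sec:variance} to $\tilde D$, and using \eqref{eq:stop}, we get
\[
 \PP\big(|\sqrt\pi\,\mu_t(f)-\tilde D_r|>\lambda,\ V_r\le v\big)\ll\frac v\lambda+\sum_{j=r+1}^t\frac{t}{t-j+1}A_j .
\]
The terms with $j\le t/2$ contribute $O(v/\lambda)$. If $R_t$ is the sum of the others, then
\[
 \sum_{t>r}\frac{R_t}{t\log(2t)}\le\sum_{j>r}\frac{A_j}{\log(2j)}\sum_{j\le t<2j}\frac1{t-j+1}\ll\sum_{j>r}A_j<\infty .
\]
As $\sum_t1/(t\log(2t))$ diverges, $R_t\to0$ along a subsequence. Letting $t\to\infty$ along it gives \eqref{eq:limit}.

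\end{document}
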